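\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\tk}{\tilde\kappa}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Optimal interpolation between curvature and the isoperimetric deficit
for immersed, simple and convex plane curves\footnote{2020 Mathematics Subject Classification: 53A04, 26D10, 52A40}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagasawa and Nakamura bounded each derivative of the deviation of curvature of a closed plane curve by a higher derivative and the isoperimetric deficit. We prove an inequality of this kind with optimal exponents and optimal constants. We also find the optimal order of the bound for simple curves and for convex curves. The three answers are different, and each is attained, up to a constant factor, for all orders of derivatives and throughout the range of the data.
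\\[0.3cm]
{\it Keywords}: isoperimetric deficit, curvature, interpolation inequalities, best constants, simple curves
\end{abstract}

\section{Introduction}

By a \emph{curve} we mean a smooth closed plane curve of rotation number one, written as $f:\R/L\Z\to\mathbb C$ with $|f'|=1$. Self-intersections are allowed. The curvature $\kappa$, its deviation $\tk$ and the signed area $A$ are defined by
\[
 f''=i\kappa f',\qquad \tk=\kappa-\frac{2\pi}L,\qquad A=\frac12\int_0^L\Im(\bar ff')\,ds .
\]
We study the scale invariant quantities
\[
 I_{-1}=1-\frac{4\pi A}{L^2}\in[0,2],\qquad
 I_\ell=L^{2\ell+1}\int_0^L|\tk^{(\ell)}|^2ds\quad(\ell\ge0).
\]
Each of them vanishes only for circles, which we exclude from now on.

Let $0\le\ell<m$. Nagasawa and Nakamura \cite[Theorem 3.1]{NN} proved
\begin{equation}\label{NN}
 I_\ell\le C\Big(I_{-1}^{\frac{m-\ell}2}I_m+I_{-1}^{\frac{m-\ell}{m+1}}I_m^{\frac{\ell+1}{m+1}}\Big).
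\end{equation}
This is the main tool in the analysis of curvature flows in \cite{NN,N1,N2}. It was extended to higher rotation numbers, with the same exponents, in \cite{NN2}. We know of no improvement of it. If $I_{-1}$ behaved like the squared $H^{-1}$-norm of $\tk$, one would have simply
\begin{equation}\label{pure}
 I_\ell\le C\,I_{-1}^{\frac{m-\ell}{m+1}}I_m^{\frac{\ell+1}{m+1}} .
\end{equation}
So it is natural to ask when \eqref{pure} is true, and what the best substitute is when it is not.

After the preparations of Section 2, we show in Theorem \ref{general} that every curve satisfies
\begin{equation}\label{main}
 \Big(\frac{I_\ell}{I_m}\Big)^{\frac1{4(m-\ell)}}
 \le\Big(\frac{I_{-1}}{I_m}\Big)^{\frac1{4(m+1)}}+\Big(\frac{I_{-1}}{2\pi}\Big)^{\frac12},
\end{equation}
as well as
\begin{equation}\label{main2}
 I_\ell\le\frac12I_{-1}^{2(m-\ell)}I_m+2^{2(m-\ell)-1}I_{-1}^{\frac{m-\ell}{m+1}}I_m^{\frac{\ell+1}{m+1}} .
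\end{equation}
Thus the first exponent in \eqref{NN} can be multiplied by four. For convex curves, \eqref{pure} holds with $C=1$, and more precisely
\begin{equation}\label{cvx}
 I_\ell\le\min\Big\{I_{-1}^{\frac{m-\ell}{m+1}}I_m^{\frac{\ell+1}{m+1}},\
 (9\pi^2I_{-1})^{\frac{m-\ell}{2m+1}}I_m^{\frac{2\ell+1}{2m+1}}\Big\}
\end{equation}
(Theorem \ref{convex}). For simple curves, \eqref{pure} holds whenever $\ell\ge1$, while for $\ell=0$ it must be replaced by
\begin{equation}\label{smp}
 I_0\le I_{-1}^{\frac m{m+1}}I_m^{\frac1{m+1}}+C\,I_{-1}I_m^{\frac2{2m+1}}
\end{equation}
(Theorem \ref{simple}). No quantitative form of embeddedness is assumed here. The proof rests on two inequalities for simple closed curves which do not involve the length:
\[
 \|\tk\|_\infty^{2m+1}\le C\int_0^L|\kappa^{(m)}|^2ds,\qquad
 \int_0^L\kappa^2(\kappa')^2ds\le C\int_0^L(\kappa'')^2ds .
\]

Section 4 is devoted to optimality. In each of the three classes, our bound gives the order of the largest possible $I_\ell$ under the constraints $I_{-1}\le\delta$, $I_m\le M$, uniformly for $0<\delta\le1$ and $M\ge\delta$. Neither term on the right of \eqref{main} can be multiplied by a factor less than one. For general curves we also compute the exact asymptotics of the largest $I_\ell$ as $M\to\infty$, for every $\delta\in(0,1)$.

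\section{Preliminaries}

We normalize $L=1$ unless the contrary is stated. Integrals without limits are taken over $\R/\Z$ with respect to $s$. The letters $C$ and $c$ denote positive constants depending at most on $\ell$ and $m$. Parseval's identity and H\"older's inequality give
\begin{equation}\label{logc}
 4\pi^2I_j\le I_{j+1},\qquad I_j\le I_n^{\frac{m-j}{m-n}}I_m^{\frac{j-n}{m-n}}\qquad(0\le n\le j\le m,\ n<m).
\end{equation}
We also recall that $8\pi^2I_{-1}\le I_0$ \cite[Theorem 2.1]{NN}. If $f'=\sum_j\tau_je^{2\pi ijs}$, then $\tau_0=0$, $\sum_j|\tau_j|^2=1$ and $4\pi A=\sum_{j\ne0}|\tau_j|^2/j$. Hence
\begin{equation}\label{four}
 I_{-1}=\sum_{j\ne0}\Big(1-\frac1j\Big)|\tau_j|^2\le2\int|f'-e^{2\pi is}|^2 .
\end{equation}

Our lower bounds for $I_{-1}$ come from applying Hurwitz's proof of the isoperimetric inequality \cite{H} to a normal displacement of $f$. The choice $\phi=\kappa$ in \eqref{test2} below recovers the inequality of \cite[Theorem 2.2]{NN}.

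\begin{lem}
For every real $\phi\in C^1(\R/\Z)$,
\begin{gather}
 \int\big\{2\tk\phi-\kappa\tk\phi^2-(\phi')^2\big\}\le I_{-1},\label{test1}\\
 \Big(\int\tk\phi\Big)^2\le I_{-1}\int\big\{(\phi')^2+\kappa\tk\phi^2\big\}.\label{test2}
\end{gather}
\end{lem}

\begin{proof}
Let $g=f+i\phi f'=\sum_jg_je^{2\pi ijs}$. Then
\[
 \int|g'|^2-2\pi\int\Im(\bar gg')=4\pi^2\sum_jj(j-1)|g_j|^2\ge0 .
\]
We have $g'=(1-\kappa\phi+i\phi')f'$, and an integration by parts gives $\int\Im(\bar gg')=2A-2\int\phi+\int\kappa\phi^2$. Substitution yields \eqref{test1}. Replacing $\phi$ by $t\phi$ and taking the discriminant in $t\in\R$, we get \eqref{test2}.
\end{proof}

Put $k_+=\max\tk>0$ and $k_-=\min\tk<0$. The total variation of $\tk|\tk|$ is at least $2(k_+^2+k_-^2)$, so
\begin{equation}\label{agmon}
 k_+^2+k_-^2\le\int|\tk\kappa'|\le(I_0I_1)^{\frac12}.
\end{equation}

\begin{cor}\label{poly}
We have $I_0^2\le I_{-1}\big\{I_1+\frac12(k_+^2+k_-^2)I_0\big\}$.
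\end{cor}

\begin{proof}
Use \eqref{test2} with $\phi=\tk-d-\pi$, where $d=(k_++k_-)/2$. Since $\int\tk=0$,
\[
 \int\tk\phi=I_0,\qquad \int\kappa\tk\phi^2=\int\tk^2\big\{(\tk-d)^2-2\pi d-3\pi^2\big\}.
\]
The expression in braces is at most $\frac14(k_+-k_-)^2+d^2=\frac12(k_+^2+k_-^2)$.
\end{proof}

The next test function moves the points of large curvature close to their centres of curvature. For $h>0$ define $\psi\in(-\frac\pi2,\frac\pi2)$, $w$, $W$, $B$ and $b$ by
\begin{equation}\label{defw}
 \tk=h\tan\psi,\quad w=1-\cos^4\psi,\quad W=\int w,\quad B=\int w(\kappa')^2,\quad b=\frac{2\pi}h .
\end{equation}

\begin{cor}\label{rat}
We have $(1-b/\sqrt8)\,W<I_{-1}+h^{-4}(I_1-B)$.
\end{cor}

\begin{proof}
Use \eqref{test1} with $\phi=\tk/(h^2+\tk^2)$. Then $2\tk\phi-\tk^2\phi^2=w$, and
\begin{gather*}
 (\phi')^2=h^{-4}\cos^4\psi\,\cos^22\psi\,(\kappa')^2\le h^{-4}(1-w)(\kappa')^2,\\
 2\pi\tk\phi^2=\frac{b\tan\psi}{2+\tan^2\psi}\,w\le\frac b{\sqrt8}\,w .
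\end{gather*}
The last inequality is strict where $\tk<0$.
\end{proof}

As in \cite{NN}, general indices can be reduced to $(\ell,m)=(0,1)$. The following form of the reduction loses nothing in the constants. Set
\[
 \lambda_{\ell,m}=\Big(\frac{I_\ell}{I_m}\Big)^{\frac1{2(m-\ell)}}\qquad(-1\le\ell<m).
\]

\begin{lem}\label{reduce}
Let $D>0$, $\alpha\ge1$ and $\beta\ge0$. If $\lambda_{0,1}\le\alpha(D/I_1)^{\frac14}+\beta$, then
\[
 \lambda_{\ell,m}\le\alpha(D/I_m)^{\frac1{2(m+1)}}+\beta\qquad(0\le\ell<m).
\]
\end{lem}

\begin{proof}
By \eqref{logc}, $\lambda_{\ell,m}\le\lambda_{0,m}\le\lambda_{0,1}$. Put $x=(D/I_0)^{1/2}/\lambda_{0,m}$. Dividing the hypothesis by $\lambda_{0,1}$, we find $1\le\alpha x^{1/2}+\beta/\lambda_{0,m}$. Hence $1\le\alpha x^{1/(m+1)}+\beta/\lambda_{0,m}$: this is trivial if $x\ge1$, and otherwise $x^{1/2}\le x^{1/(m+1)}$. Now multiply by $\lambda_{0,m}$.
\end{proof}

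\section{Interpolation inequalities}

\subsection{General curves}

\begin{thm}\label{general}
For every curve and $0\le\ell<m$,
\begin{equation}\label{two}
 \lambda_{\ell,m}\le\min\Big\{\lambda_{-1,m}+\frac{I_{-1}}2,\ \ \frac52\lambda_{-1,m}+\frac{I_{-1}}{2\pi}\Big\}.
\end{equation}
In particular \eqref{main} and \eqref{main2} hold.
\end{thm}

\begin{proof}
By Lemma \ref{reduce} it suffices to prove \eqref{two} for $(\ell,m)=(0,1)$. Write $\lambda=\lambda_{0,1}$ and $\mu=\lambda_{-1,1}$. Corollary \ref{poly} and \eqref{agmon} give $\lambda^4\le\mu^4+\frac12I_{-1}\lambda^3$. Therefore $\lambda\le\mu+\frac12I_{-1}$, which is the first bound.

Since $\lambda\le1/(2\pi)$, in proving the second bound we may assume $I_{-1}<1$ and $2\pi\mu<\frac25$. Take $h=2^{1/4}/\mu$ in \eqref{defw}, so that $h^{-4}I_1=\frac12I_{-1}$ and $b<0.337$. Define $t\in[0,1]$, $v$ and $\Omega$ by
\[
 B=(1-t)I_1,\qquad v=\frac{1+t/2}{1-b/\sqrt8},\qquad\Omega=vI_{-1}.
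\]
Because $(1+t/2)\sqrt{1-t}\le1$, we have
\begin{equation}\label{v}
 1\le v\le1.71,\qquad v\sqrt{1-t}\le1+1.14\,\frac b{\sqrt8}\le1+0.34\cdot2\pi\mu .
\end{equation}
Corollary \ref{rat} says that $W<\Omega$. Hence $\omega=w+\Omega-W$ is positive, $\omega\ge w$, and $\int\omega=\Omega$. Consider
\[
 F=\tk-\frac h2(\psi+\sin\psi\cos\psi).
\]
It satisfies $F'=w\kappa'$ and $|\tk-F|\le\pi h/4$. Wirtinger's inequality in the variable $\int_0^s\omega$ gives
\[
 \min_{a\in\R}\int\omega(F-a)^2\le\frac{\Omega^2}{4\pi^2}\int\frac{(F')^2}\omega\le\frac{\Omega^2B}{4\pi^2}.
\]
Let $S=\int\omega\tk=\int w\tk$. Then $\int\omega\tk^2=\min_a\int\omega(\tk-a)^2+S^2/\Omega$. Moreover $(1-w)\tk^2=h^2\sin^2\psi\cos^2\psi\le\frac12h^2w$. By the triangle inequality in $L^2(\omega\,ds)$ we obtain
\begin{equation}\label{I0}
 I_0\le\Big(\frac{\Omega\sqrt B}{2\pi}+\frac{\pi h}4\sqrt\Omega\Big)^2+\frac{S^2}\Omega+\frac{h^2\Omega}2 .
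\end{equation}

To estimate $S$, apply \eqref{test2} with $\phi=\cos^4\psi=1-w$, for which $\int\tk\phi=-S$. From $16\cos^{10}\psi\sin^2\psi\le16\cdot5^5/6^6<1.08$ and $|\tk\phi|\le h/3$ we get
\begin{gather*}
 \int(\phi')^2\le1.08\,h^{-2}I_1\le0.54\,h^2\Omega,\qquad\int\tk^2\phi^2\le\frac12h^2\Omega,\\
 2\pi\int\tk\phi^2=-2\pi S-2\pi\int\tk\phi w\le bh|S|+\frac b3h^2\Omega .
\end{gather*}
Thus $\sigma=|S|/(h\sqrt{\Omega I_{-1}})$ satisfies $\sigma^2\le1.153+0.337\sigma$, and so $\sigma^2<1.6$. Divide \eqref{I0} by $I_1$, and use $h^2I_{-1}/I_1=\sqrt2\mu^2$, \eqref{v} and $I_{-1}<1$:
\begin{align*}
 \lambda^2&\le\Big(\frac{I_{-1}}{2\pi}v\sqrt{1-t}+\frac{2^{1/4}\pi}4\sqrt v\,\mu\Big)^2+\sqrt2\Big(\sigma^2+\frac v2\Big)\mu^2\\
 &\le\Big(\frac{I_{-1}}{2\pi}+1.57\mu\Big)^2+3.5\mu^2\le\Big(\frac{I_{-1}}{2\pi}+\frac52\mu\Big)^2 .
\end{align*}
This proves \eqref{two}.

With $x=I_{-1}/(2\pi)$ and $y=\lambda_{-1,m}$, the right-hand side of \eqref{two} is
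\[
 x+y+\min\{(\pi-1)x,\tfrac32y\}\le x+y+2\sqrt{xy},
\]
since $\frac32(\pi-1)<4$. This gives \eqref{main}. Raising the first bound in \eqref{two} to the power $2(m-\ell)$ gives \eqref{main2}.
\end{proof}

\begin{rem}
For rotation number $n\ge1$ one sets $\tk=\kappa-2\pi n$. In \cite{NN2}, \eqref{NN} is proved in this setting with $I_{-1}$ replaced by $\tilde I_{-1}=\sum_{j\ne0}(1-n/j)^2|\tau_j|^2$. There too the exponent $\frac{m-\ell}2$ can be raised to $2(m-\ell)$, with a constant depending also on $n$. Indeed, rotate the curve so that $\tau_n\ge0$, and write $f'=e^{i(2\pi ns+u)}$. Then $u'=\tk$, and
\[
 D:=\int|e^{iu}-1|^2=2(1-\tau_n)\le2(1-\tau_n^2)\le2(n+1)^2\tilde I_{-1}.
\]
An integration by parts and \eqref{agmon} show
\[
 I_0=\int(1-\cos u)\tk^2-\int\kappa'\sin u\le\frac D2(I_0I_1)^{\frac12}+(DI_1)^{\frac12}.
\]
Hence $\lambda_{0,1}\le(D/I_1)^{1/4}+D/2$, and Lemma \ref{reduce}, which uses only \eqref{logc}, applies.
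\end{rem}

\subsection{Convex curves}

\begin{thm}\label{convex}
If $\kappa\ge0$, then \eqref{cvx} holds for $0\le\ell<m$.
\end{thm}

\begin{proof}
In polar coordinates $r=1/q$ about an interior point, $\kappa$ has the sign of $q+q''$. Replacing $q$ by $q+\epsilon$ and letting $\epsilon\to+0$, we may assume $\kappa>0$. Let $\theta$ be the tangent angle, and expand $2\pi\,ds/d\theta=1+\sum_{|j|\ge2}c_je^{ij\theta}$. The modes $\pm1$ are absent because the curve is closed. The support function $p$ satisfies $p+p_{\theta\theta}=ds/d\theta$ and $A=\frac12\int p\,ds$, which gives Hurwitz's formula \cite{H}
\[
 I_{-1}=\sum_{|j|\ge2}\frac{|c_j|^2}{j^2-1}.
\]
Let $u=\theta-2\pi s+\mathrm{const}$, with $\int_0^{2\pi}u\,d\theta=0$. Then $u'=\tk$, so $\int u^2\tk=0$. Since $du/d\theta=-\sum_{|j|\ge2}c_je^{ij\theta}$,
\begin{equation}\label{u}
 \int u^2=\frac1{2\pi}\int u^2\kappa=\frac1{2\pi}\int_0^{2\pi}u^2d\theta=\sum_{|j|\ge2}\frac{|c_j|^2}{j^2}\le I_{-1}.
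\end{equation}
Consequently $I_0=-\int u\kappa'\le(I_{-1}I_1)^{1/2}$. Lemma \ref{reduce} with $\alpha=1$, $\beta=0$ gives the first bound in \eqref{cvx}.

The mean of $\kappa$ for the probability measure $\kappa\,ds/(2\pi)$ is $2\pi+I_0/(2\pi)$, and $x^{3/2}-2\pi x^{1/2}$ is convex. Jensen's inequality and \eqref{u} therefore yield
\[
 \frac{I_0^{3/2}}{\sqrt{2\pi}}\le\int\kappa^{\frac32}\tk=-\frac32\int u\kappa^{\frac12}\kappa'\le\frac32(2\pi I_{-1}I_1)^{\frac12}.
\]
Thus $I_0^3\le9\pi^2I_{-1}I_1\le9\pi^2I_{-1}I_0^{1-1/m}I_m^{1/m}$. This is the second bound for $\ell=0$. The other cases follow from $I_\ell\le I_0^{1-\ell/m}I_m^{\ell/m}$.
\end{proof}

\subsection{Simple curves}

By the Tait--Kneser theorem (see \cite{GTT}), an arc with strictly monotone positive curvature is simple. We need an approximate converse. Let
\[
 \varphi(t)=\frac{1+\cos t}{2\pi}\,\mathbf 1_{[-\pi,\pi]}(t),\qquad
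 \Psi=\varphi*\frac1{2\pi}\mathbf 1_{[-\pi,\pi]} .
\]
Then $\Psi$ is a probability density supported in $[-2\pi,2\pi]$. A dot denotes differentiation with respect to the tangent angle $\theta$.

\begin{lem}\label{spiral}
Let $\gamma:[\alpha,\beta]\to\mathbb C$ be smooth, injective on $(\alpha,\beta)$, and satisfy $\dot\gamma=\rho e^{i\theta}$ with $\rho>0$. Assume
\begin{equation}\label{slow}
 |\rho(\theta_1)-\rho(\theta_2)|\le\tfrac1{10}\rho(\theta_2)\quad\text{whenever}\quad|\theta_1-\theta_2|\le2\pi .
\end{equation}
Then the following hold.
\begin{itemize}
\item[{\rm(1)}] $\bar\rho=\Psi*\rho$ is monotone on the (possibly empty) interval $[\alpha+3\pi,\beta-3\pi]$.
\item[{\rm(2)}] $\rho>\frac12\min\{\rho(\alpha),\rho(\beta)\}$ on $[\alpha,\beta]$.
\end{itemize}
\end{lem}

\begin{proof}
The support function $p=-\Im(e^{-i\theta}\gamma)$ satisfies $p+\ddot p=\rho$. We claim that $g(\theta)=p(\theta+\pi)-p(\theta-\pi)$ has no zero in $[\alpha+2\pi,\beta-2\pi]$.

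Suppose it has one. After a rotation and a dilation, $g(\pi)=0$ and $\rho(\pi)=1$, so $|\rho-1|\le\frac1{10}$ on $[-\pi,3\pi]$. The points $\gamma(0)$ and $\gamma(2\pi)$ have the same imaginary part, and
\[
 |\gamma(2\pi)-\gamma(0)|=\Big|\int_0^{2\pi}(\rho-1)e^{i\theta}d\theta\Big|\le\frac\pi5<\frac9{10}.
\]
The subarcs $|\theta|\le\frac\pi2$ and $|\theta-2\pi|\le\frac\pi2$ are graphs over intervals of the real axis. Their lowest points are $\gamma(0)$ and $\gamma(2\pi)$, and each extends horizontally by at least $\frac9{10}$ on both sides of its lowest point. The difference of the two graphs is $\le0$ at $\Re\gamma(0)$ and $\ge0$ at $\Re\gamma(2\pi)$. Hence the subarcs meet, contrary to injectivity.

So $g$ has a constant sign. Now $\varphi$ and $\dot\varphi$ vanish at $\pm\pi$, and $\varphi+\ddot\varphi=1/(2\pi)$ in between. Therefore
\[
 \dot{\bar\rho}(\theta)=\frac1{2\pi}\big(\varphi*(g+\ddot g)\big)(\theta)=\frac1{4\pi^2}\int_{\theta-\pi}^{\theta+\pi}g(t)\,dt,
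\]
which proves (1). Let $\rho_0=\min\{\rho(\alpha),\rho(\beta)\}$. Within distance $3\pi$ of an endpoint, \eqref{slow} gives $\rho\ge0.9^2\rho_0$. Elsewhere $|\bar\rho-\rho|\le\rho/10$, so (1) gives $\rho\ge0.9^3\rho_0/1.1>\rho_0/2$.
\end{proof}

The lemma applies to arcs of negative curvature after a reflection.

\begin{prop}\label{sup}
Every simple curve satisfies $\|\tk\|_\infty^{2m+1}\le CI_m$ for $m\ge1$.
\end{prop}

\begin{proof}
Let $K=\max|\kappa|$. Then $K\ge2\pi$ and $\|\tk\|_\infty\le2K$. If $K\le4\pi$, the claim follows from $\|\tk\|_\infty^2\le I_1\le I_m$.

Let $K>4\pi$. Since $\kappa=2\pi$ somewhere, the component of $\{|\kappa|>K/2\}$ containing a maximum point of $|\kappa|$ is a proper subarc. On it $\rho=1/|\kappa|$ takes the value $1/K$, and $\rho=2/K$ at both ends. By Lemma \ref{spiral} (2), condition \eqref{slow} fails. Hence there are $s_1,s_2$ with $|s_1-s_2|\le4\pi/K$ and $|\kappa(s_1)-\kappa(s_2)|\ge K/20$. We use the Gagliardo--Nirenberg inequality for periodic functions in the form
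\[
 \|\tk'\|_{L^{2m}}\le C\|\tk\|_\infty^{1-\frac1m}\|\tk^{(m)}\|_{L^2}^{\frac1m}
\]
(see \cite[Corollary 12.6]{Ha}). Together with H\"older's inequality it gives
\[
 \frac K{20}\le\Big(\frac{4\pi}K\Big)^{1-\frac1{2m}}\|\kappa'\|_{L^{2m}}\le CK^{-\frac1{2m}}I_m^{\frac1{2m}} .\qedhere
\]
\end{proof}

\begin{prop}\label{hardy}
Every simple curve satisfies $\int\kappa^2(\kappa')^2\le CI_2$ with an absolute constant $C$.
\end{prop}

\begin{proof}
Put $H=\int\kappa^2(\kappa')^2$. Since $\int|\kappa'|^3=-2\int\kappa|\kappa'|\kappa''\le2(HI_2)^{1/2}$, it is enough to prove
\begin{equation}\label{H}
 H\le C\int\big\{|\kappa'|^3+(\kappa'')^2\big\}.
\end{equation}
Let $\eta=\frac1{100}$ and $U=\{|\kappa'|<\eta\kappa^2\}$. Outside $U$ we have $\kappa^2(\kappa')^2\le\eta^{-1}|\kappa'|^3$. In $U$, the function $\rho=1/|\kappa|$ satisfies $|\rho'|=|\dot\rho|/\rho<\eta$. If $U=\R/\Z$, this implies $0<\kappa\le2\pi e^{2\pi\eta}$, so $H\le CI_1\le CI_2$.

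Otherwise it suffices to prove \eqref{H} with both integrals restricted to one component of $U$. As $\rho$ is bounded there, $\kappa$ does not vanish on the closure of the component, and we may assume $\kappa>0$. Parametrize the closure by $\theta\in[\alpha,\beta]$. Then $|\dot\rho|\le\eta\rho$, with equality at $\alpha$ and $\beta$. In particular \eqref{slow} holds. Using
\[
 ds=\rho\,d\theta,\qquad\kappa'=-\rho^{-3}\dot\rho,\qquad\kappa''=-\rho^{-4}\ddot\rho+3\rho^{-5}\dot\rho^2
\]
and $|\dot\rho|\le\eta\rho$, we see that it suffices to show
\begin{equation}\label{E}
 \int_\alpha^\beta\frac{\dot\rho^2}{\rho^7}\,d\theta\le CE,\qquad\text{where}\quad
 E=\int_\alpha^\beta\Big(\frac{|\dot\rho|^3}{\rho^8}+\frac{\ddot\rho^2}{\rho^7}\Big)d\theta .
\end{equation}

Let $t=\min\{3\pi,\beta-\alpha\}$. On $[\alpha,\alpha+t]$, $\rho$ is comparable to $\rho(\alpha)$. Either $|\dot\rho|\ge\frac12\eta\rho(\alpha)$ on this whole interval, or the integral of $\ddot\rho^2$ over it is at least $\eta^2\rho(\alpha)^2/(4t)$. In both cases $t\rho(\alpha)^{-5}\le CE$. The same argument works at $\beta$, so
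\begin{equation}\label{ends}
 t\big(\rho(\alpha)^{-5}+\rho(\beta)^{-5}\big)\le CE .
\end{equation}
Since $|\dot\rho|\le\eta\rho$, this bounds the contribution of $[\alpha,\alpha+t]\cup[\beta-t,\beta]$ to the left-hand side of \eqref{E}.

It remains to treat $J=[\alpha+3\pi,\beta-3\pi]$ when $\beta-\alpha>6\pi$, in which case $t=3\pi$. For $\theta\in J$, $|\dot\rho-\dot{\bar\rho}|^2(\theta)$ is at most $2\pi$ times the integral of $\ddot\rho^2$ over $[\theta-2\pi,\theta+2\pi]$. By \eqref{slow} and Fubini's theorem,
\[
 \int_J\frac{|\dot\rho-\dot{\bar\rho}|^2}{\rho^7}\,d\theta\le CE .
\]
Moreover $|\dot{\bar\rho}|\le\eta\bar\rho$, and $\bar\rho$ is monotone on $J$ and comparable to $\rho$. Hence, by \eqref{ends},
\[
 \int_J\frac{\dot{\bar\rho}^2}{\rho^7}\,d\theta\le C\Big|\int_J\frac{\dot{\bar\rho}}{\bar\rho^6}\,d\theta\Big|
 \le C\big(\rho(\alpha)^{-5}+\rho(\beta)^{-5}\big)\le CE .
\]
This proves \eqref{E}.
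\end{proof}

\begin{thm}\label{simple}
Every simple curve satisfies \eqref{pure} for $1\le\ell<m$, and \eqref{smp} for $m\ge1$.
\end{thm}

\begin{proof}
Let $X=I_{-1}^{m/(m+1)}I_m^{1/(m+1)}$. Corollary \ref{poly} and \eqref{logc} give
\[
 1\le\Big(\frac X{I_0}\Big)^{1+\frac1m}+\frac{I_{-1}\|\tk\|_\infty^2}{I_0}.
\]
Hence $I_0\le X+I_{-1}\|\tk\|_\infty^2$, and \eqref{smp} follows from Proposition \ref{sup}.

Next take $h=(I_2/I_{-1})^{1/6}$ in \eqref{defw}. By $8\pi^2I_{-1}\le I_0$ and \eqref{logc} we have $h\ge2\pi$. Thus Corollary \ref{rat} gives $h^4W\le2(h^4I_{-1}+I_1)$. Note that $\kappa'\cos^2\psi=h\psi'$ and $\psi^2\le\frac{\pi^2}4w$. Therefore
\begin{align*}
 I_1&=\int(\kappa')^2\sin^2\psi-h\int\psi\kappa''
 \le h^{-2}\int\tk^2(\kappa')^2+\frac\pi2h(WI_2)^{\frac12}\\
 &\le Ch^{-2}I_2+\frac14h^4W\le Ch^{-2}I_2+\frac12h^4I_{-1}+\frac12I_1 .
\end{align*}
Here we used $\tk^2\le2\kappa^2+8\pi^2$, Proposition \ref{hardy} and \eqref{logc}. By the choice of $h$ we conclude that
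\[
 I_1^3\le CI_{-1}I_2^2 .
\]
For $m\ge2$, \eqref{logc} gives $I_2/I_1\le(I_m/I_1)^{1/(m-1)}$. Inserting this, we get \eqref{pure} for $\ell=1$. The cases $\ell\ge2$ follow from \eqref{logc} with $n=1$.
\end{proof}

\section{Optimality}

Fix $0\le\ell<m$. For $0<\delta\le1$ and $M\ge\delta$ set
\[
 \Phi(\delta,M)=\sup\{I_\ell : I_{-1}\le\delta,\ I_m\le M\},
\]
where the supremum is taken over all curves. Define $\Phi_{\rm s}$ and $\Phi_{\rm c}$ in the same way with simple and with convex curves. Since $I_{-1}\le\min\{2,I_m\}$, nothing essential is lost by this range of $(\delta,M)$. We write $P\asymp Q$ for $cQ\le P\le CQ$.

\begin{thm}\label{order}
Let $X=\delta^{\frac{m-\ell}{m+1}}M^{\frac{\ell+1}{m+1}}$. Uniformly for $0<\delta\le1$ and $M\ge\delta$,
\begin{align*}
 \Phi(\delta,M)&\asymp X+\delta^{2(m-\ell)}M,\\
 \Phi_{\rm s}(\delta,M)&\asymp\begin{cases}X+\delta M^{\frac2{2m+1}}&(\ell=0),\\ X&(\ell\ge1),\end{cases}\\
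 \Phi_{\rm c}(\delta,M)&\asymp\min\big\{X,\ \delta^{\frac{m-\ell}{2m+1}}M^{\frac{2\ell+1}{2m+1}}\big\}.
\end{align*}
In particular, \eqref{pure} fails for general curves, and for simple curves when $\ell=0$, even if $I_{-1}$ is assumed to be small.
\end{thm}

\begin{proof}
The upper bounds were proved in Section 3. The lower bounds come from four families of curves. In the first three,
\begin{equation}\label{ansatz}
 f'(s)=e^{i(2\pi s+u(s))},
\end{equation}
where $u$ has period $1/N$ for an integer $N\ge2$. Such a curve is closed by symmetry, $\tk=u'$, and $I_{-1}\le2\int|e^{iu}-1|^2$ by \eqref{four}. Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$.

\smallskip
(1) \emph{Ripples.} Let $u=a\sin2\pi Ns$ with $0<a\le\frac12$. Then
\begin{equation}\label{ripple}
 I_{-1}\le a^2,\qquad I_j=\tfrac12a^2(2\pi N)^{2j+2}\quad(j\ge0).
\end{equation}
The curve is simple, because $|f(t)-f(s)|\ge(\frac2\pi-a)(t-s)$ for $0<t-s\le\frac12$. It is convex if $aN\le1$. Choose $N=1+\lceil(M/\delta)^{1/(2m+2)}\rceil$ and $a^2=c\delta$ with $c$ small. Then $I_{-1}\le\delta$, $I_m\le M$ and $I_\ell\asymp X$. Hence $\Phi\ge\Phi_{\rm s}\ge cX$. If $M\le C_0\delta^{-m}$ for a fixed $C_0$, then $N\le C\delta^{-1/2}$ and we can arrange $aN\le1$. So $\Phi_{\rm c}\ge cX$ in that range.

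\smallskip
(2) \emph{Rounded polygons.} Let $N=\lceil10\delta^{-1/2}\rceil$ and $0<r\le1/(2N)$. Define $u$ on $[0,1/N]$ by $u(0)=0$ and $2\pi+u'=\frac{2\pi}{Nr}\chi(s/r)$. The curve is convex and $|u|\le2\pi/N$, so $I_{-1}\le8\pi^2N^{-2}\le\delta$. Also $I_j\asymp N^{-1}r^{-2j-1}$ for $0\le j\le m$. If $M\ge C_0\delta^{-m}$ with $C_0$ large, we can choose $r$ so that $I_m=M$. Then
\[
 I_\ell\asymp N^{-1}(NM)^{\frac{2\ell+1}{2m+1}}\asymp\delta^{\frac{m-\ell}{2m+1}}M^{\frac{2\ell+1}{2m+1}}.
\]
Together with (1), this settles $\Phi_{\rm c}$.

\smallskip
(3) \emph{Clusters of loops.} Let $N=2$, $r=\delta/16$, and $u=a\chi(s/r)$ on $[0,\frac12]$. For every $a>0$ we have $I_{-1}\le16r=\delta$ and $I_j=2a^2r^{-2j-1}\|\chi^{(j+1)}\|_{L^2}^2$. Choosing $a$ so that $I_m=M$ gives $I_\ell\asymp\delta^{2(m-\ell)}M$. Together with (1), this settles $\Phi$.

\smallskip
(4) \emph{Double spirals.} It remains to show $\Phi_{\rm s}\ge c\delta M^{2/(2m+1)}$ for $\ell=0$. Since
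\[
 \delta M^{\frac2{2m+1}}=\big(\delta M^{\frac1{2m+1}}\big)^{\frac1{m+1}}X,
\]
by (1) we may assume that $\delta M^{1/(2m+1)}$ is large. For $K\ge10$ and each integer $1\le n\le K$ we will construct a simple curve, not normalized to $L=1$, such that
\begin{equation}\label{sp}
 I_{-1}\le\frac{Cn}K,\qquad I_m\le CK^{2m+1},\qquad I_0\ge cKn .
\end{equation}
The choice $K=c_1M^{1/(2m+1)}$, $n=\lfloor c_1\delta K\rfloor$ with a small $c_1$ then finishes the proof.

Start with the circle of radius $K$ centred at $iK$. Near the origin it is the graph of $K-\sqrt{K^2-x^2}$. Multiply this function by a fixed smooth cut-off with values in $[0,1]$, equal to $0$ for $|x|\le6$ and to $1$ for $|x|\ge7$. The resulting simple curve $\Gamma$ encloses an area of at least $\pi K^2$, and meets the disc $|z|\le6$ in the segment $[-6,6]$.

Fix a smooth $\zeta_0:[0,\infty)\to[0,1]$ with integral $\frac12$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. On $[2,5+2\pi n]$ define $R$ by
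\[
 R(2)=2,\qquad R'(t)=\epsilon+(1-\epsilon)\{\zeta_0(t-2)+\zeta_0(5+2\pi n-t)\},\qquad\epsilon=\frac1{1+\pi n}.
\]
Then $R$ is a diffeomorphism onto $[2,5]$, with $R'=1$ near both ends. Fix also a smooth $\Theta$ on $[0,\infty)$ which vanishes outside $[1,6]$ and has $\Theta(r)=r$ on $[2,5]$. Let $\Theta_n$ be equal to $\Theta$ on $[0,2]$, to $R^{-1}$ on $[2,5]$, and to $\Theta+2\pi n$ on $[5,\infty)$. The map $z\mapsto ze^{i\Theta_n(|z|)}$ is an area-preserving diffeomorphism of the plane, equal to the identity for $|z|\ge6$. Our curve is the image of $\Gamma$. It is simple, and $A\ge\pi K^2$.

The parts of the curve in $|z|\le2$ and in $5\le|z|\le6$ do not depend on $n$ or $K$. Between them lie the two arms $\pm R(t)e^{it}$. Hence $2\pi K\le L\le2\pi K+Cn$, which gives the first estimate in \eqref{sp}.

On the arms, $\kappa^{(m)}$ is a smooth function of $R\in[2,5]$ and $R',\dots,R^{(m+2)}$, which vanishes when these derivatives do. So it is bounded uniformly in $n$, and it is $O(\epsilon)$ for $3\le t\le4+2\pi n$. On the pieces where the cut-off varies it is bounded uniformly in $K$, and on the remaining circular arc it is zero. Thus $\int_0^L|\kappa^{(m)}|^2ds\le C(1+n\epsilon^2)\le C$, which gives the second estimate.

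Finally, for $3\le t\le4+2\pi n$,
\[
 |\kappa|=\frac{R^2+2\epsilon^2}{(R^2+\epsilon^2)^{3/2}}\ge\frac16 .
\]
The two arms are traversed in opposite senses. On one of them, therefore, $\tk\le\kappa\le-\frac16$ along a length of at least $4\pi n$. This gives the third estimate.
\end{proof}

We turn to the constants.

\begin{thm}\label{const}
Let $p>0$ and $\alpha,\beta\ge0$, and suppose that
\[
 \lambda_{\ell,m}^p\le(\alpha\lambda_{-1,m})^p+(\beta I_{-1})^p
\]
for all curves. Then $\alpha\ge1$ and $\beta\ge1/(2\pi)$. For the conclusion $\alpha\ge1$ it suffices to assume the inequality for convex curves. Hence both constants in \eqref{main}, and the constant $1$ in the first bound of \eqref{cvx}, are best possible.
\end{thm}

\begin{proof}
For the ripples \eqref{ripple} we have $\lambda_{\ell,m}=1/(2\pi N)$. Fix $N\ge2$ and let $a\to0$. The curves become convex, and \eqref{four} gives
\[
 I_{-1}=\frac{a^2}2\,\frac{N^2}{N^2-1}+O(a^3),\qquad
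 \frac{\lambda_{-1,m}}{\lambda_{\ell,m}}\to\Big(\frac{N^2}{N^2-1}\Big)^{\frac1{2(m+1)}} .
\]
Letting $N\to\infty$, we obtain $\alpha\ge1$.

Now take $u=a\sin2\pi s$ in \eqref{ansatz}. Then $\tau_j=J_{j-1}(a)$, where $J_j$ is the Bessel function, so the curve is closed when $J_1(a)=0$. Let $a\to\infty$ along the zeros of $J_1$. Each $\tau_j$ tends to $0$ while $\sum_j|\tau_j|^2=1$. Hence $I_{-1}\to1$ by \eqref{four}. Since $\lambda_{\ell,m}=1/(2\pi)$ and $\lambda_{-1,m}\to0$, we get $\beta\ge1/(2\pi)$.
\end{proof}

The curves which force $\beta\ge1/(2\pi)$ have $I_{-1}\to1$. The last theorem gives the exact coefficient of $I_m$ for each smaller deficit. Let
\[
 \Lambda_{\ell,m}=\sup_{0\ne V\in H_0^{m+1}(0,1)}\frac{\|V^{(\ell+1)}\|_{L^2}^2}{\|V^{(m+1)}\|_{L^2}^2}.
\]
For example, $\Lambda_{0,1}=1/(4\pi^2)$, by Wirtinger's inequality and the choice $V=1-\cos2\pi s$.

\begin{thm}
For $0<\delta<1$,
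\[
 \lim_{M\to\infty}\frac{\Phi(\delta,M)}M=\Lambda_{\ell,m}\big(1-\sqrt{1-\delta}\,\big)^{2(m-\ell)} .
\]
\end{thm}

\begin{proof}
Put $d=1-\sqrt{1-\delta}$. Let $M_n\to\infty$, and let $f_n$ be curves of length one with $f_n(0)=0$, $I_{-1}\le\delta$ and $I_m\le M_n$. Along a subsequence, $f_n\to f$ uniformly, $f_n'\to f'$ weakly in $L^2$, and $M_n^{-1/2}\tk_n\to v$ in $C^{m-1}$ and weakly in $H^m$. Then $|f'|\le1$, the signed areas converge, and
\[
 \int v=0,\qquad\|v^{(m)}\|_{L^2}\le1,\qquad \frac{I_\ell(f_n)}{M_n}\to\|v^{(\ell)}\|_{L^2}^2 .
\]
On a compact interval $[s_1,s_2]$ in $O=\{v\ne0\}$, an integration by parts gives
\[
 f_n(s_2)-f_n(s_1)=\Big[\frac{f_n'}{i\kappa_n}\Big]_{s_1}^{s_2}+\int_{s_1}^{s_2}\frac{f_n'\kappa_n'}{i\kappa_n^2}\,ds\to0 .
\]
So $f'=0$ on $O$, and $f$ has length at most $1-|O|$. The isoperimetric inequality for $f$ yields $1-\delta\le(1-|O|)^2$, that is, $|O|\le d<1$.

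The derivative of an $H^1$ function vanishes almost everywhere on its zero set. Hence the open set where $(v,v',\dots,v^{(m-1)})\ne0$ also has measure $|O|$. On each of its components $v$ belongs to $H_0^m$. Place the components end to end and extend by zero. This produces a function in $H_0^m(0,d)$ with integral zero, whose derivatives have the same $L^2$-norms as those of $v$. Its primitive lies in $H_0^{m+1}(0,d)$. Therefore $\|v^{(\ell)}\|_{L^2}^2\le\Lambda_{\ell,m}d^{2(m-\ell)}$, which is the upper bound.

For the lower bound fix $0<r<d$ and a polynomial $P\ne0$. Let $V$ be the $1$-periodic function equal to $P(s)\exp\{-1/(s(r-s))\}$ on $(0,r)$ and to $0$ on $[r,1]$. By the Weierstrass approximation theorem, such functions are dense in $H_0^{m+1}(0,r)$. Take a smooth $\theta_0$ with $\theta_0(s+1)=\theta_0(s)+2\pi$ and $\theta_0'=2\pi/(1-r)$ on $[r,1]$. Take also real $\xi_1,\xi_2\in C_c^\infty(r,1)$ for which the two numbers $\int\xi_je^{i\theta_0}$ are linearly independent over $\R$. Consider
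\[
 f'=\exp\{i(\theta_0+aV+t_1\xi_1+t_2\xi_2)\},\qquad f(0)=0 .
\]
Since $V'$ has finitely many zeros in $(0,r)$, $f'$ tends weakly to $0$ there as $a\to\infty$. Moreover $\int_r^1e^{i\theta_0}ds=0$. By the inverse function theorem there are $t_j=t_j(a)\to0$ such that $f$ is closed for all large $a$. These curves converge uniformly to a circle of length $1-r$, so $I_{-1}\to1-(1-r)^2<\delta$. Also $a^{-2}I_j\to\|V^{(j+1)}\|_{L^2}^2$ for $j\ge0$. Consequently
\[
 \liminf_{M\to\infty}\frac{\Phi(\delta,M)}M\ge\frac{\|V^{(\ell+1)}\|_{L^2}^2}{\|V^{(m+1)}\|_{L^2}^2}.
\]
Take the supremum over $P$ and let $r\to d$.
\end{proof}

\begin{rem}
Inequality \eqref{main} is the case $p=\frac12$, $\alpha=1$, $\beta=1/(2\pi)$ of the inequality in Theorem \ref{const}. We have not decided whether the same two constants are admissible simultaneously for $p=1$. Nor have we determined the best constants $C$ in Theorem \ref{simple}, or in the second bound of \eqref{cvx}.
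\end{rem}

\end{document}
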